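\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Brown--Ravenhall operator with arbitrary charge]
{On the absence of embedded eigenvalues of the Brown--Ravenhall
operator for arbitrary nuclear charge}
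\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brown--Ravenhall operator, virial theorem, supercritical charge,
self-adjoint extensions, embedded eigenvalues}
\subjclass[2020]{Primary: 81Q10; Secondary: 47G10, 47B25}

\begin{abstract}
It is proved that the Brown--Ravenhall equation for a one-electron atom has
no non-zero square-integrable solution of energy $\lambda\ge mc^2$, whatever
the nuclear charge $Z\in\R$. For every self-adjoint realisation, also beyond
the critical charge $Z_c$, the essential spectrum is $[mc^2,\infty)$ and is
purely absolutely continuous. The same is shown for a spherically symmetric
extended nucleus of any positive charge. The proofs rest on a virial theorem
valid on the maximal domain, and on a positivity property that does not
involve $Z$.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Brown and Ravenhall \cite{BR}, an electron bound to a nucleus
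of charge $Z$ is described by the formal operator
\begin{equation}\label{B}
\mathbf{B}=\Lambda_+(D_0-W)\Lambda_+,\qquad
W(\bx)=\nu\int\frac{d\varrho(\bz)}{|\bx-\bz|}.
\end{equation}
We use units in which $\hbar=c=m=1$, and the following notation.
\begin{itemize}
\item $D_0=-i\boldsymbol{\alpha}\cdot\nabla+\beta$ is the free Dirac operator
in $L^2(\R^3)\otimes\C^4$, in the standard representation, and
$\Lambda_+=\chi_{(0,\infty)}(D_0)$.
\item $\nu=\alpha Z$, where $\alpha$ is the fine structure constant.
\item For a momentum $\bp$ we put $p=|\bp|$ and
\[
E=\sqrt{1+p^2},\qquad s=\frac1E,\qquad a_\pm=\sqrt{\frac{1\pm s}{2}}.
\]
\item $\varrho$ is a probability measure. Throughout, we are in one of two
cases:
\begin{itemize}
\item[(P)] \emph{point nucleus}: $\varrho=\delta_0$ and $\nu\in\R$;
\item[(E)] \emph{extended nucleus}: $\varrho$ is spherically symmetric, has
compact support and no atom at the origin, and $\nu>0$.
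\end{itemize}
\end{itemize}

Spinors $\psi$ in the range of $\Lambda_+$ correspond unitarily to Pauli
spinors $\phi\in\cH=L^2(\R^3)\otimes\C^2$ through
\begin{equation}\label{U}
\widehat\psi(\bp)=\bU(\bp)\phi(\bp),\qquad
\bU(\bp)=\begin{pmatrix}a_+\mathbf{1}_2\\
a_-\,\boldsymbol{\sigma}\cdot\bp/p\end{pmatrix};
\end{equation}
see \cite{EPS}. The matrix $\bU$ is smooth on $\R^3$, and
$\bU^*\bU=\mathbf{1}_2$. In this representation \eqref{B} becomes
\[
\bb_0=E-\nu\bk,\qquad \cD(\bb_0)=\cD:=\{\phi\in\cH: E\phi\in\cH\},
\]
where $\bk$ is the integral operator with kernel
\begin{equation}\label{kernel}
\mathbf{K}(\bp,\bq)=\frac{G(\bp-\bq)}{2\pi^2|\bp-\bq|^2}\,
\bU(\bp)^*\bU(\bq),\qquad
G(\bp)=\int e^{-i\bp\cdot\bz}\,d\varrho(\bz).
\end{equation}
Hardy's inequality gives $\|\bk\phi\|\le2\|p\phi\|$, so $\bb_0$ is a symmetric
operator. Since $|\bp|^{-2}\in L^1+L^2$, the integral $\bk\phi$ defines an
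element of $L^2_{\rm loc}$ for every $\phi\in\cH$. The adjoint is thus the
maximal operator
\[
\bb_0^*\phi=E\phi-\nu\bk\phi,\qquad
\cD(\bb_0^*)=\{\phi\in\cH: E\phi-\nu\bk\phi\in\cH\}.
\]

By a \emph{realisation} we mean any self-adjoint extension of $\bb_0$. In case
(P) realisations exist for all $\nu$, because $\bb_0$ commutes with complex
conjugation of the radial functions in the partial wave decomposition. In case
(E), Newton's theorem gives
\begin{equation}\label{newton}
W(\bx)=\frac{\zeta(|\bx|)}{|\bx|},\qquad
\zeta(r)=\nu\int\min\Bigl\{1,\frac r{|\bz|}\Bigr\}\,d\varrho(\bz).
\end{equation}
The function $\zeta$ is concave and non-decreasing, with $\zeta(0+)=0$ and
$0\le r\,d\zeta/dr\le\nu$. Hence $W$ has relative bound zero with respect to
$D_0$, and $\bb_0$ is itself self-adjoint. In case (P) we set
$\zeta\equiv\nu$.

Earlier results concern the point nucleus. Evans, Perry and Siedentop
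\cite{EPS} showed that $\bb_0$ is bounded below precisely when
$Z\le Z_c=2/[(\frac\pi2+\frac2\pi)\alpha]$. For $0\le Z<Z_c$ they proved that
its Friedrichs extension has essential spectrum $[1,\infty)$ and no singular
continuous spectrum. Tix \cite{Tix} found the essential spectrum at $Z=Z_c$,
and showed that the realisation ceases to be unique when $\alpha Z>3/4$.
Balinsky and Evans \cite{BE98} established a virial theorem for the Friedrichs
extension with $Z<Z_c$, and used it to exclude eigenvalues in
$[\max\{1,2\alpha Z-\frac12\},\infty)$. This covers the whole essential
spectrum if $\alpha Z\le3/4$. The absence of eigenvalues in $[1,\infty)$ was
later obtained for all $Z<Z_c$; see Jakubassa-Amundsen \cite{JA02}, the
account in \cite[\S1]{JA08}, and \cite[Theorem~3.4.1]{BEbook}. The individual
angular momentum channels and their ranges of positivity are studied in
\cite{BE02}. To our knowledge, all these results on embedded eigenvalues are
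confined to Friedrichs extensions of semibounded operators.

We shall remove both the bound on the charge and the choice of extension. In
cases (P) and (E), we prove in Theorem~\ref{main} that
\begin{equation}\label{result1}
\ker(\bb_0^*-\lambda)=\{0\}\qquad\text{for all }\lambda\ge1,
\end{equation}
and in Theorem~\ref{spectrum} that every realisation $\bb$ satisfies
\begin{equation}\label{result2}
\sigma_{\rm ess}(\bb)=\sigma_{\rm ac}(\bb)=[1,\infty),\qquad
\sigma_{\rm sc}(\bb)=\varnothing,\qquad
\sigma_{\rm p}(\bb)\subset(-\infty,1).
\end{equation}
The realisation need be neither semibounded nor rotation invariant.

Deriving a virial theorem from dilations goes back to Weidmann \cite{W}, and
to Herbst \cite{H} for $\sqrt{1-\Delta}-\nu/|\bx|$. From \cite{BE98} we take
the idea of adding to the virial identity a weighted form of the eigenvalue
equation. Two further ideas are needed. First, an eigenvector of a general
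realisation may have infinite kinetic energy, so we divide the equation by $p$
\emph{before} dilating it. The resulting identity makes sense for every
square-integrable solution. Secondly, the weight can be chosen so that the
whole potential term has a sign. It therefore never has to be estimated by the
kinetic term, which is the step that restricts $Z$ in \cite{BE98}.

\section{The Virial Theorems}

We first recall the partial wave decomposition of the Coulomb potential from
\cite{EPS}. A spinor $\phi\in\cH$ is an orthogonal sum of partial waves
$p^{-1}u(p)\Omega(\bp/p)$, where $u\in L^2(0,\infty)$ and $\Omega$ is a
spherical spinor. If $\Omega$ has orbital angular momentum $l_+$, then
$(\boldsymbol{\sigma}\cdot\bp/p)\Omega$ has orbital angular momentum $l_-$,
with $|l_+-l_-|=1$. Each \emph{channel} $(l_+,l_-)$ occurs finitely many
times. On functions of orbital angular momentum $l$, the operator $|\bx|^{-1}$
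acts on $u$ with the kernel
$\pi^{-1}Q_l\bigl(\frac12[\frac pq+\frac qp]\bigr)$, where $Q_l$ is the
Legendre function of the second kind.

We put $p=e^t$. A prime or $\partial$ always stands for $d/dt$, and
$\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R,dt)$. For
$\eps\in\{0,1\}$, let $C_l^\eps$ be convolution with
$\pi^{-1}e^{-\eps t/2}Q_l(\cosh t)$, and in a given channel let
\[
N_\eps=\sum_\pm a_\pm C^\eps_{l_\pm}a_\pm .
\]
The map $u\mapsto v=p^{1/2}u$ is unitary onto $L^2(\R,dt)$, and in case (P) it
transforms
\begin{equation}\label{channel}
E-\nu\bk\quad\text{into}\quad E-\nu pN_1 .
\end{equation}
Similarly, let $\phi\in\cD$, let $w=pu$ for each of its partial waves, and let
$\omega_\pm$ be bounded functions of $p$, acting on the upper and lower halves
of $\widehat\psi$. Then
\begin{equation}\label{waves}
\bigl(\diag(\omega_+,\omega_-)\psi,|\bx|^{-1}\psi\bigr)
=\sum_{w}\sum_\pm\langle\omega_\pm a_\pm w,C^0_{l_\pm}a_\pm w\rangle .
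\end{equation}

\begin{lemma}\label{series}
Let $L_\mu=\mu^2-(\partial+\eps/2)^2$ on $H^2(\R)$, and
\[
d_{j,l}=\frac{2(2j+l+1)}{\pi}\,
\frac{\Gamma(j+\frac12)\,\Gamma(j+l+1)}{j!\,\Gamma(j+l+\frac32)} .
\]
Then $C_l^\eps$ maps $L^2(\R)$ boundedly into $H^1(\R)$, and
\begin{equation}\label{expansion}
C_l^\eps y=\sum_{j=0}^\infty d_{j,l}\,L_{2j+l+1}^{-1}\,y,
\qquad y\in L^2(\R),
\end{equation}
with convergence in $H^1(\R)$. The norm of $C_l^\eps$ in $L^2(\R)$ tends to
zero as $l\to\infty$. Moreover,
\begin{equation}\label{ratio}
1\le\frac{d_{j,l+1}}{d_{j,l}}\le\frac43,\qquad
\frac{d_{0,1}}{d_{0,0}}=\frac43 .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ne0$ we have the classical formula (see \cite[\S3.2]{Erd})
\begin{align*}
Q_l(\cosh t)&=\frac{\sqrt\pi\,\Gamma(l+1)}{\Gamma(l+\frac32)}\,
e^{-(l+1)|t|}\,{}_2F_1\bigl(\tfrac12,l+1;l+\tfrac32;e^{-2|t|}\bigr)\\
&=\pi\sum_{j=0}^\infty d_{j,l}\,\frac{e^{-\mu_j|t|}}{2\mu_j},
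\qquad \mu_j=2j+l+1 .
\end{align*}
As $L_\mu^{-1}$ is convolution with $e^{-\eps t/2-\mu|t|}/(2\mu)$, this is
\eqref{expansion} at the level of kernels.

The quotient $\Gamma(j+l+1)/\Gamma(j+l+\frac32)$ decreases with $l$, so
\[
d_{j,l}\le\frac{4\mu_j}{\pi(2j+1)}\le\frac{4(l+1)}{\pi}.
\]
The symbol of $L_\mu$ has modulus at least $\frac34(\mu^2+\xi^2)$, and
$\sum_j(1+|\xi|)/(\mu_j^2+\xi^2)$ is bounded in $\xi$. The assertions about
$H^1(\R)$ follow by dominated convergence. Also
$\|C_l^\eps\|\le\frac{16}{3\pi}\sum_j[(2j+1)\mu_j]^{-1}\to0$. Finally, with
$\mu=\mu_j$,
\[
\frac{d_{j,l+1}}{d_{j,l}}=\frac{\mu+1}{\mu}\cdot\frac{\mu+l+1}{\mu+l+2}.
\]
Since $0\le l\le\mu-1$, this lies between $\frac{(\mu+1)^2}{\mu(\mu+2)}$ and
$\frac{2\mu+2}{2\mu+1}$. This proves \eqref{ratio}.
\end{proof}

From $s'=-s(1-s^2)$ we obtain
\[
f_+:=s-\frac{2a_+'}{a_+}=2s-s^2,\qquad f_-:=s-\frac{2a_-'}{a_-}=-s^2 .
\]
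We write $\bF$ for the Fourier multiplier $\diag(f_+,f_-)$ on Dirac spinors.
By Lemma~\ref{series},
\begin{equation}\label{J}
\begin{split}
\cJ_\eps[v]&:=\Re\langle v,(s-2\partial)N_\eps v\rangle\\
&\phantom{:}=\sum_\pm\Re\langle a_\pm v,(f_\pm-2\partial)
C^\eps_{l_\pm}a_\pm v\rangle
\end{split}
\end{equation}
is a bounded quadratic form on $L^2(\R)$.

There are two virial theorems. The first asks nothing of the solution beyond
square-integrability. The second allows for an extended nucleus; in case (P)
it follows from the virial theorem of \cite{BE98} when $0\le Z<Z_c$.

\begin{theorem}\label{vir1}
In case {\rm(P)}, let $\bb_0^*\phi=\lambda\phi$ with $\lambda\in\R$. Then each
partial wave $v=p^{1/2}u$ of $\phi$ satisfies
\begin{equation}\label{V1}
\int_\R\frac{(1-\lambda)(1+s)}{p}\,|v|^2\,dt=\nu\cJ_1[v],
\end{equation}
the integral being absolutely convergent.
\end{theorem}

\begin{theorem}\label{vir2}
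In case {\rm(P)} or {\rm(E)}, let $\phi\in\cD$ and $\bb_0\phi=\lambda\phi$
with $\lambda\in\R$. Then, with $\psi$ given by \eqref{U},
\begin{equation}\label{V2}
(1-\lambda)\int_{\R^3}(1+s)|\phi|^2\,d\bp
=\int_{\R^3}\frac{d\zeta}{dr}(|\bx|)\,|\psi|^2\,d\bx+\Re(\bF\psi,W\psi).
\end{equation}
\end{theorem}

In both proofs we use the function
\[
g=\frac{E-\lambda}{p}=\frac{a_-}{a_+}+\frac{1-\lambda}{p},
\]
for which
\begin{equation}\label{g}
g'=\frac{\lambda-s}{p},\qquad sg-g'=\frac{(1-\lambda)(1+s)}{p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{vir1}]
By \eqref{channel}, the eigenvalue equation divided by $p$ reads
\begin{equation}\label{eq}
gv=\nu N_1v .
\end{equation}
Since $N_1$ and $a_-/a_+$ are bounded, it follows that
$(1-\lambda)v/p\in L^2(\R)$.

Put $\delta_hv=[v(\cdot+h)-v(\cdot-h)]/h$, and take the real part of the inner
product of \eqref{eq} with $\delta_hv+sv$. As $N_1v\in H^1(\R)$,
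\[
\langle\delta_hv,N_1v\rangle=-\langle v,\delta_hN_1v\rangle
\longrightarrow-2\langle v,(N_1v)'\rangle\qquad(h\to0).
\]
The right-hand side therefore tends to $\nu\cJ_1[v]$. On the left, a change of
variable gives
\[
\Re\langle\delta_hv,gv\rangle
=-\Re\int_\R\frac{g(t+h)-g(t)}{h}\,\overline{v(t+h)}\,v(t)\,dt .
\]
For $|h|\le1$ the difference quotient of $g$ is bounded by
$C(1+|1-\lambda|/p)$. Its product with $v$ thus converges to $g'v$ in
$L^2(\R)$, and the last expression tends to $-\int g'|v|^2dt$. Now use
\eqref{g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vir2}]
Let
\[
\phi_h(\bp)=e^{2h}\phi(e^h\bp),\qquad \psi_h(\bx)=e^{-h}\psi(e^{-h}\bx).
\]
These define strongly continuous unitary groups in $L^2(p\,d\bp)$ and in
$L^2(|\bx|^{-1}d\bx)$ respectively. With
$\eta_h=(\phi_h-\phi_{-h})/h+s\phi$, the eigenvalue equation gives
\begin{equation}\label{tested}
\Re(\eta_h,pg\phi)=\Re\bigl(\bU\eta_h,(W\psi)^{\wedge}\bigr).
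\end{equation}
Because $pg'$ is bounded, the argument just given shows that the left-hand
side tends to $\int p(sg-g')|\phi|^2d\bp$. This is the left-hand side of
\eqref{V2}.

Next, $\bU\phi_h=R_h\widehat{\psi_h}$, where
\[
R_h=\diag\Bigl(\frac{a_\pm(p)}{a_\pm(e^hp)}\Bigr)
=1-h\diag\Bigl(\frac{a_\pm'}{a_\pm}\Bigr)+O(h^2).
\]
The error is uniform in $p$, since the $a_\pm'/a_\pm$ are polynomials in $s$.
Hence $\bU\eta_h$ is the Fourier transform of
$(\psi_h-\psi_{-h})/h+\bF\psi+o(1)$, with the error measured in $L^2$, and
$W\psi\in L^2$ by Hardy's inequality. Finally, with $r=|\bx|$,
\[
\Re\Bigl(\frac{\psi_h-\psi_{-h}}h,W\psi\Bigr)
=\Re\int_{\R^3}\frac{\zeta(r)-\zeta(e^{-h}r)}{h}\,
\psi_h^*\psi\,\frac{d\bx}{r}.
\]
The quotient is bounded by $|\nu|$ and converges almost everywhere to
$r\,d\zeta/dr$. So the right-hand side of \eqref{tested} tends to that of
\eqref{V2}.
\end{proof}

\section{The absence of embedded eigenvalues}

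\begin{theorem}\label{main}
In cases {\rm(P)} and {\rm(E)}, if $\lambda\ge1$ and
$\bb_0^*\phi=\lambda\phi$, then $\phi=0$. In particular, no realisation has an
eigenvalue in $[1,\infty)$.
\end{theorem}

The main step is the next lemma, in which neither $\nu$ nor $\lambda$ appears.

\begin{lemma}\label{positive}
In every channel, and for $\eps\in\{0,1\}$, we have $\cJ_\eps[v]>0$ for all
non-zero $v\in L^2(\R)$.
\end{lemma}

\begin{proof}
The term with $f_-$ in \eqref{J} has the unfavourable sign. We shall pair the
$j$th terms of the expansions \eqref{expansion} for $l_+$ and $l_-$, and
reduce each pair to a pointwise inequality. All the operators are real, so we
may assume that $v$ is real.

\smallskip
\emph{Reduction to a local expression.} Fix $j\ge0$ and put
\begin{gather*}
\mu=2j+l_++1,\qquad \tilde\mu=2j+l_-+1,\qquad
\gamma=d_{j,l_+}/d_{j,l_-},\\
M=\mu^2-\eps/4,\qquad \tilde M=\tilde\mu^2-\eps/4,\\
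\Phi=L_\mu^{-1}(a_+v),\qquad \Psi=L_{\tilde\mu}^{-1}(a_-v).
\end{gather*}
Then $|\mu-\tilde\mu|=1$, and $\gamma\ge3/4$ by \eqref{ratio}. We write
$f=f_+$, and
\[
\tau=1-s^2,\qquad \kappa=s(1+s)\frac{a_-}{a_+}=s\sqrt\tau .
\]
By \eqref{J} and \eqref{expansion}, $\cJ_\eps[v]=\sum_jd_{j,l_-}I_j$, where
\[
I_j=\gamma\langle L_\mu\Phi,f\Phi-2\Phi'\rangle
+\langle L_{\tilde\mu}\Psi,-s^2\Psi-2\Psi'\rangle .
\]
Since $-s^2=s-s(1+s)$ and $L_{\tilde\mu}\Psi=(a_-/a_+)L_\mu\Phi$, this can be
rewritten as
\[
I_j=\gamma\langle L_\mu\Phi,f\Phi-2\Phi'\rangle
+\langle L_{\tilde\mu}\Psi,s\Psi-2\Psi'\rangle
-\langle L_\mu\Phi,\kappa\Psi\rangle .
\]

Now $L_\mu=M-\eps\partial-\partial^2$. For real $X,Y\in H^2(\R)$, and real
$\omega$ bounded with bounded derivative, integration by parts gives
$-2\langle L_\mu X,X'\rangle=2\eps\|X'\|^2$ and
\begin{equation}\label{parts}
\langle L_\mu X,\omega Y\rangle
=\int_\R\bigl\{M\omega XY+(\omega'-\eps\omega)X'Y+\omega X'Y'\bigr\}\,dt .
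\end{equation}
The derivatives we need are $s'=-\tau s$, $\kappa'=(1-2\tau)\kappa$ and
\[
f'-\eps f=-2\theta f,\qquad
\theta=\frac\eps2+\tau\,\frac{1-s}{2-s}
\in\Bigl[\frac\eps2,\frac{\eps+\tau}2\Bigr].
\]
Thus $I_j=\int P\,dt$, with
\begin{align*}
P={}&\gamma\bigl[Mf\Phi^2-2\theta f\Phi\Phi'+(2\eps+f)\Phi'^2\bigr]\\
&+\tilde Ms\Psi^2-M\kappa\Phi\Psi+(2\tau+\eps-1)\kappa\Phi'\Psi+P_1,\\
P_1={}&(2\eps+s)\Psi'^2-(\tau+\eps)s\Psi\Psi'-\kappa\Phi'\Psi' .
\end{align*}
It suffices to prove that
\begin{equation}\label{pointwise}
P\ge\tfrac1{20}\,s\Psi^2 ,
\end{equation}
because $\Psi\neq0$ when $v\ne0$.

\smallskip
\emph{Completing squares.} For $0<s<1$ we have $0<f<1$ and the three
elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
\frac{\kappa^2}{s}=s(1-s^2)\le\frac2{3\sqrt3}<\frac25,\qquad
\frac{\kappa^2}{sf}=\frac{1-s^2}{2-s}\le4-2\sqrt3<\frac59,\\
s(1+\tau)^2=s(2-s^2)^2\le\frac{64}{25}\sqrt{\frac25}<\frac53 .
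\end{gathered}
\end{equation}
The terms of $P$ that contain $\Phi$ satisfy
\[
\gamma Mf\Phi^2-2\Phi\bigl(\gamma\theta f\Phi'+\tfrac12M\kappa\Psi\bigr)
\ge-\frac{\gamma\theta^2f}{M}\Phi'^2-\theta\kappa\Phi'\Psi
-\frac{M\kappa^2}{4\gamma f}\Psi^2 .
\]
Hence, with $B=\tilde M-5M/(36\gamma)$,
\begin{equation}\label{P2}
P\ge\gamma\Bigl(2\eps+f-\frac{\theta^2f}M\Bigr)\Phi'^2
+(2\tau+\eps-1-\theta)\kappa\Phi'\Psi+Bs\Psi^2+P_1 .
\end{equation}

Let $\eps=1$. We use $2\Psi'^2$ to absorb the second term of $P_1$, and
$s\Psi'^2$ to absorb the third:
\[
P_1\ge-\frac{s^2(1+\tau)^2}{8}\Psi^2-\frac{\kappa^2}{4s}\Phi'^2
\ge-\frac5{24}s\Psi^2-\frac1{10}\Phi'^2 .
\]
Here $\frac12\le\theta\le1$, so $|2\tau-\theta|\le\frac32$. By \eqref{P2},
\[
P\ge A_1\Phi'^2-\tfrac32\kappa|\Phi'\Psi|
+\bigl(B-\tfrac5{24}\bigr)s\Psi^2,\qquad
A_1=\gamma\Bigl(2+f-\frac fM\Bigr)-\frac1{10}.
\]
Since $M\ge\frac34$, we have $A_1\ge\frac34\cdot\frac53-\frac1{10}>1$.
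Minimising over $\Phi'$ and using \eqref{elem}, we get
\begin{equation}\label{c1}
P\ge c_1s\Psi^2,\qquad c_1=B-\frac5{24}-\frac9{40A_1}.
\end{equation}

Let $\eps=0$. Then
\[
P_1\ge-\frac{(\tau s\Psi+\kappa\Phi')^2}{4s}
\ge-\frac14s\Psi^2-\frac\tau2\kappa\Phi'\Psi-\frac5{36}f\Phi'^2 .
\]
Here $0\le\theta\le\tau/2\le\frac12$, so $|\frac32\tau-1-\theta|\le1$. By
\eqref{P2},
\[
P\ge A_0f\Phi'^2-\kappa|\Phi'\Psi|+\bigl(B-\tfrac14\bigr)s\Psi^2,\qquad
A_0=\gamma\Bigl(1-\frac1{4M}\Bigr)-\frac5{36}.
\]
Since $M\ge1$, we have $A_0\ge\frac9{16}-\frac5{36}>\frac5{12}$. As before,
\begin{equation}\label{c0}
P\ge c_0s\Psi^2,\qquad c_0=B-\frac14-\frac5{36A_0}.
\end{equation}

\smallskip
\emph{The constants.} If $\tilde\mu\ge2$, then $\tilde M\ge\frac{15}4$ and
$M\le\frac73\tilde M$ for both values of $\eps$. Consequently
$B\ge(1-\frac5{27}\cdot\frac73)\tilde M>2$, and $c_0,c_1>1$.

If $\tilde\mu=1$, then $j=0$, $l_-=0$ and $l_+=1$, so that $\mu=2$ and
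$\gamma=\frac43$. For $\eps=1$ we have $\tilde M=\frac34$, $M=\frac{15}4$ and
$A_1>\frac52$, whence
\[
c_1>\frac34-\frac{25}{64}-\frac5{24}-\frac9{100}>\frac1{20}.
\]
For $\eps=0$ we have $\tilde M=1$, $M=4$ and $A_0=\frac{10}9$, whence
\[
c_0=1-\frac5{12}-\frac14-\frac18=\frac5{24}.
\]
Thus \eqref{pointwise} holds in all cases.
\end{proof}

\begin{corollary}\label{translate}
If $0\ne\phi\in\cD$ and $\psi$ is given by \eqref{U}, then
\[
\Re\bigl(\bF\psi,|\bx-\bz|^{-1}\psi\bigr)>0\qquad\text{for all }\bz\in\R^3 .
\]
\end{corollary}

\begin{proof}
Translations commute with $\Lambda_+$ and $\bF$, so we may take $\bz=0$. The
operators $C_l^0$ have real symbols, and so the terms containing $\partial$
contribute nothing to \eqref{J} when $\eps=0$. By \eqref{waves}, the quantity
in question is therefore $\sum_w\cJ_0[w]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\phi\ne0$. In case (P) with $\nu>0$, apply \eqref{V1} to a
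non-zero partial wave. The left-hand side is non-positive, whereas the
right-hand side is positive by Lemma~\ref{positive}. This is a contradiction.

In case (E) we have $\phi\in\cD$, as $\bb_0$ is self-adjoint. The left-hand
side of \eqref{V2} is non-positive. On the right, $d\zeta/dr\ge0$, and
$\Re(\bF\psi,W\psi)>0$ by Corollary~\ref{translate} integrated with respect to
$\varrho$. This is again a contradiction.

There remains case (P) with $\nu\le0$, where we may assume that $\phi$ is a
single partial wave. If $\omega>0$ is bounded and
$|\omega'-\eps\omega|\le\sqrt3\,\omega$, then the integrand in \eqref{parts}
with $X=Y$ is non-negative, because $M\ge\frac34$. By \eqref{expansion}, such
an $\omega$ satisfies
\begin{equation}\label{anti}
\Re\langle\omega y,C_l^\eps y\rangle\ge0,\qquad y\in L^2(\R).
\end{equation}
(Inequalities of this type for the Coulomb potential originate with Lieb
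\cite{L}.) First take $\eps=1$ and $\omega=p^2/(1+\delta p)^2$ with
$\delta>0$; then $0\le\omega'\le2\omega$. From \eqref{eq} and \eqref{anti},
\[
\int_\R\frac{p(E-\lambda)}{(1+\delta p)^2}\,|v|^2\,dt
=\nu\Re\langle\omega v,N_1v\rangle\le0 .
\]
Letting $\delta\to0$, with monotone convergence on the set where $E>\lambda$,
we find that $\phi\in\cD$. So Theorem~\ref{vir2} applies. We subtract
\eqref{V2} from the real part of the eigenvalue equation tested with
$(1+s)\phi$. This gives
\begin{equation}\label{rep}
\int_{\R^3}\frac{p^2}{E}|\phi|^2\,d\bp
=\nu\Re\bigl(\diag(\omega_+,\omega_-)\psi,|\bx|^{-1}\psi\bigr),
\end{equation}
where $\omega_\pm=1+s-f_\pm=1\mp s+s^2$. We have $\omega_\pm\ge\frac34$ and
$|\omega_\pm'|\le3s(1-s^2)<\frac65$, so \eqref{anti} holds for $\omega_\pm$
with $\eps=0$. By \eqref{waves}, the right-hand side of \eqref{rep} is
non-positive. Hence $\phi=0$, contrary to our assumption.
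\end{proof}

\section{The essential spectrum}

It remains to show that $[1,\infty)$ is the entire essential spectrum, even
when the realisation is not semibounded, and to exclude singular continuous
spectrum.

\begin{theorem}\label{spectrum}
In cases {\rm(P)} and {\rm(E)}, every realisation $\bb$ satisfies
\eqref{result2}. Thus its spectrum is discrete in $(-\infty,1)$ and purely
absolutely continuous in $[1,\infty)$.
\end{theorem}

The proof requires two lemmas.

\begin{lemma}\label{compact}
Let $T$ be an integral operator in $\cH$ whose kernel is bounded by
$|\bp-\bq|^{-2}$ and vanishes when both $p>R$ and $q>R$. Then $T$ is compact,
and its norm is bounded by a constant depending only on $R$.
\end{lemma}

\begin{proof}
By Schur's test, the part of the kernel on which $|\bp-\bq|<\delta$ has norm
at most $4\pi\delta$. The remaining part is Hilbert--Schmidt, with a bound
depending only on $R$ and $\delta$.
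\end{proof}

\begin{lemma}\label{regular}
There are constants $\delta,C>0$, depending on $\nu$ and $\varrho$, such that
\[
\|p^\delta\phi\|\le C\bigl(\|\bb_0^*\phi\|+\|\phi\|\bigr),
\qquad\phi\in\cD(\bb_0^*).
\]
\end{lemma}

\begin{proof}
By the closed graph theorem, it is enough to find $\delta>0$ such that
$p^\delta\phi\in\cH$ for all $\phi\in\cD(\bb_0^*)$. In case (E) this is clear,
so we consider case (P).

By Lemma~\ref{series}, $|\nu|\,\|N_1\|\le\frac12$ in all but finitely many
channels. Also $pN_1v=N_1^*pv$ whenever $v,pv\in L^2(\R)$. By the
Kato--Rellich theorem, the part of $\bb_0$ in the sum of these channels is
self-adjoint on its portion of $\cD$. It therefore suffices to treat a single
channel.

Suppose then that $v$ and $Ev-\nu pN_1v$ belong to $L^2(\R)$. Since $E-p$ is
bounded, $e^t(1-\nu N_1)v\in L^2(\R)$. Let $\chi$ be the characteristic
function of $\{t>0\}$, let $C_\infty=\frac12(C^1_{l_+}+C^1_{l_-})$, and put
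\[
y:=(1-\nu C_\infty)\chi v
=\chi(1-\nu N_1)v+\nu(\chi N_1-C_\infty\chi)v .
\]
The kernel of $\chi N_1-C_\infty\chi$ at $(t_1,t_2)$ is
\[
\sum_\pm k_\pm(t_1-t_2)
\bigl[\chi(t_1)a_\pm(t_1)a_\pm(t_2)-\tfrac12\chi(t_2)\bigr].
\]
Here $k_\pm$ is the convolution kernel of $C^1_{l_\pm}$, and
$e^{|t|/4}k_\pm\in L^1(\R)$. If $|t_1-t_2|<|t_1|/2$, the square bracket
vanishes for $t_1<0$, and is $O(e^{-t_1/2})$ for $t_1>0$ because
$a_\pm=2^{-1/2}+O(e^{-t})$. Otherwise it is bounded, and
$|t_1|/8\le|t_1-t_2|/4$. In both cases it is
$O(e^{|t_1-t_2|/4-|t_1|/8})$. By Young's inequality,
$e^{|t|/8}y\in L^2(\R)$.

The symbol $m(\xi)$ of $1-\nu C_\infty$ is holomorphic for
$|\Im\xi|<\frac14$, and tends to $1$ as $|\Re\xi|\to\infty$, uniformly for
$|\Im\xi|\le\frac18$. It thus has finitely many zeros in the latter strip.
Choose $\delta\in(0,\frac1{16})$, independent of $v$, so that all the zeros
with $|\Im\xi|\le2\delta$ are real. On the real axis the meromorphic function
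$\widehat y/m$ coincides with $\widehat{\chi v}\in L^2(\R)$, so it has no real
poles. It is therefore holomorphic for $|\Im\xi|<2\delta$, with uniformly
bounded $L^2$ norms on the horizontal lines in $|\Im\xi|\le\delta$. The
Paley--Wiener theorem gives $e^{\delta t}\chi v\in L^2(\R)$, and so
$p^\delta v\in L^2(\R)$.
\end{proof}

We shall also use the following special case of Mourre's theorem \cite{M} (see
also \cite[Chapter~7]{ABG}). Let $H$ be self-adjoint, and let $V_h$ be a
strongly continuous unitary group that leaves $\cD(H)$ invariant. Suppose that
$T(h)=V_hHV_{-h}-H$ is bounded and twice continuously differentiable in norm.
Let $\Pi$ be the spectral projection of $H$ for a bounded open interval $I$.
If
\begin{equation}\label{mourre}
\Pi\,\frac{dT}{dh}(0)\,\Pi\ge c\,\Pi+K
\end{equation}
with $c>0$ and $K$ compact, then $H$ has no singular continuous spectrum in
$I$.

\begin{proof}[Proof of Theorem~\ref{spectrum}]
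Let $\lambda\in\R$ and $d>0$. Denote by $\Pi$ the spectral projection of $\bb$
for $(\lambda-d/4,\lambda+d/4)$, and by $\chi$ the characteristic function of
$\{\bp:|E-\lambda|\ge d\}$. By Lemma~\ref{regular}, there is an $R$ with
$\|\chi_{\{p>R\}}\Pi\|\le\frac14$. Moreover,
\[
\chi\,\chi_{\{p\le R\}}\Pi
=\frac{\chi\,\chi_{\{p\le R\}}}{E-\lambda}
\bigl[(\bb-\lambda)\Pi+\nu\bk\Pi\bigr].
\]
The first term on the right has norm at most $\frac14$, and the second is
compact by Lemma~\ref{compact}. Hence
\begin{equation}\label{local}
\chi\Pi=S\Pi+K,\qquad\|S\|\le\tfrac12,\quad K\text{ compact}.
\end{equation}

If $\lambda<1$, take $d=1-\lambda$. Then $\chi=1$, and \eqref{local} forces
$\Pi$ to have finite rank. So $\lambda\notin\sigma_{\rm ess}(\bb)$. If
$\lambda\ge1$, take an orthonormal sequence $\phi_n$ supported in
$\{|E-\lambda|\le1/n\}$. It lies in $\cD$, and $(\bb-\lambda)\phi_n\to0$ by
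Lemma~\ref{compact}. Therefore $\sigma_{\rm ess}(\bb)=[1,\infty)$.

Now let $\lambda>1$ and $d=(\lambda-1)/2$. Choose a non-negative
$\eta\in C_0^\infty(\R^3)$ that equals $1$ where $E\le\lambda+d$, and fix
$R$ so that its support lies in $\{p\le R\}$. Let $\Theta_h$ be the flow of the
vector field $\eta(\bp)\bp$, and put
\[
V_h\phi=(\det D\Theta_h)^{1/2}\,\phi\circ\Theta_h .
\]
The difference $V_h\phi-\phi$ has compact support, and so belongs to
$\cD\subset\cD(\bb)$. Thus $V_h$ leaves $\cD(\bb)$ invariant, whichever
realisation has been chosen. A change of variables gives
\[
T(h)=V_h\bb V_{-h}-\bb=(E\circ\Theta_h-E)-\nu(\bk_h-\bk),
\]
where $\bk_h$ has the kernel
\[
(\det D\Theta_h(\bp))^{1/2}\,\mathbf{K}(\Theta_h\bp,\Theta_h\bq)\,
(\det D\Theta_h(\bq))^{1/2}.
\]
Locally uniformly in $h$, and for $n\ge1$,
\[
|\Theta_h\bp-\Theta_h\bq|\ge c|\bp-\bq|,\qquad
|\partial_h^n(\Theta_h\bp-\Theta_h\bq)|\le C_n\min\{1,|\bp-\bq|\}.
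\]
In \eqref{kernel}, $\bU$ is smooth and all derivatives of $G$ are bounded.
Hence each $h$-derivative of the kernel of $\bk_h$ is $O(|\bp-\bq|^{-2})$, and
it vanishes when $p,q>R$. By Lemma~\ref{compact} and Taylor's formula, $T$ is
smooth in norm, and $\frac{dT}{dh}(0)-\eta p^2/E$ is compact.

There is a $c>0$ with $\eta p^2/E\ge c(1-\chi)$. By \eqref{local},
\[
\Pi(1-\chi)\Pi=\Pi-(\chi\Pi)^*(\chi\Pi)\ge\tfrac34\Pi+K_1
\]
with $K_1$ compact. This proves \eqref{mourre} on a neighbourhood of each
$\lambda>1$. It follows that $\sigma_{\rm sc}(\bb)=\varnothing$, and
Theorem~\ref{main} completes the proof.
\end{proof}

We end with the consequence for the partial wave operators, which were treated
for $Z<Z_c$ in \cite{BE98}.

\begin{corollary}
Let $Z\in\R$. In any channel, let $b$ be a self-adjoint extension of the
partial wave Coulomb operator $E-\nu pN_1$, defined on
$\{v\in L^2(\R):Ev\in L^2(\R)\}$. Then $\sigma_{\rm ess}(b)=[1,\infty)$, and
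the spectrum of $b$ in $[1,\infty)$ is purely absolutely continuous.
\end{corollary}

\begin{proof}
On choosing self-adjoint extensions for all the other partial waves, we
exhibit $b$ as a direct summand of a realisation, to which
Theorem~\ref{spectrum} applies. The sequence $\phi_n$ in its proof may be taken
within the given partial wave.
\end{proof}

\end{document}
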